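\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath,hyperref}
\DeclareMathOperator{\mad}{mad}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{fill-lem}{Filling Lemma}
\newtheorem*{mad-lem}{Mad Lemma}
\newtheorem*{clm}{Claim}

\title{Short Proofs for List-Recoloring of Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ give each vertex of a graph $G$ a list of $k$ colors. Cranston showed
that any $L$-coloring can be turned into any other, one vertex at a time, with
each vertex recolored at most 30, 12, and 14 times, respectively, when (i) $k=7$
and $G$ is triangle-free and planar, (ii) $k=6$ and $\mad(G)<17/5$, and (iii)
$k=4$ and $\mad(G)<22/9$. We give short proofs of all three results. For (i), a
double count replaces discharging, and shows that $k-1$ recolorings per vertex
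suffice whenever $\mad(G)<2(k-1)/3$. For (iii), we need only three small
reducible configurations, and they give the bound 12 whenever $\mad(G)<5/2$.
\end{abstract}

\section{Introduction}

Suppose that each vertex $v$ of a graph $G$ has a list $L(v)$ of $k$ colors, and
that $\alpha$ and $\beta$ are proper colorings from these lists. We wish to move
from $\alpha$ to $\beta$ by changing one vertex at a time, always keeping a
proper coloring from the lists. How sparse must $G$ be for us to succeed while
changing each vertex only a bounded number of times? Such a bound implies that
any two colorings are $O(|V(G)|)$ steps apart. We measure sparseness by the
maximum average degree, $\mad(G)$; standard definitions are collected in
Section~\ref{prelims-sec}.

Cranston~\cite{C22} gave three answers. Each vertex needs at most 30 recolorings
if $k=7$ and $G$ is triangle-free and planar, at most 12 if $k=6$ and
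$\mad(G)<17/5$, and at most 14 if $k=4$ and $\mad(G)<22/9$. The purpose of this
paper is to prove these results more simply. They are contained, in order, in
the following three theorems.

\begin{thm}
\label{thm1}
Let $k\ge 2$, let $G$ be a graph with $\mad(G)<2(k-1)/3$, and let $L$ be a
$k$-assignment. Any two $L$-colorings of $G$ are joined by a recoloring sequence
that recolors each vertex at most $k-1$ times. In particular, if $G$ is
triangle-free and planar and $k=7$, then 6 recolorings per vertex suffice.
\end{thm}

\begin{thm}
\label{thm2}
Let $G$ be a graph with $\mad(G)<17/5$, and let $L$ be a 6-assignment. Any two
$L$-colorings of $G$ are joined by a recoloring sequence that recolors each
vertex at most 12 times. This applies to all planar graphs of girth at least 5.
\end{thm}

\begin{thm}
\label{thm3}
Let $G$ be a graph with $\mad(G)<5/2$, and let $L$ be a 4-assignment. Any two
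$L$-colorings of $G$ are joined by a recoloring sequence that recolors each
vertex at most 12 times. This applies to all planar graphs of girth at least 10.
\end{thm}

We now place these statements among earlier work. Bousquet and
Perarnau~\cite{BP} proved a linear bound on the distance between colorings of a
$d$-degenerate graph with $2d+2$ colors. Dvo\v{r}\'{a}k and
Feghali~\cite{DF1,DF2} proved linear bounds for planar graphs with 10 colors and
for triangle-free planar graphs with 7 colors. They conjectured that both hold
for lists, and also that 6 colors suffice for girth at least 5. Cranston settled
these three conjectures in~\cite{C22,C10}; all three are cases of
Theorem~\ref{thm1}. Pan, Wang, and Liu~\cite{PWL} reached $\mad(G)<5/2$ for lists
of size 4, with 18 recolorings per vertex, by adding further configurations to
those in~\cite{C22}. Cranston, Wang, and Yu~\cite{CWY} reached
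$\mad(G)<3-\varepsilon$ for lists of size 5 and $\mad(G)<3.75-\varepsilon$ for
lists of size 6, with bounds depending on $\varepsilon$. For general $k$, see
Zheng and Lu~\cite{ZL}.

Our main tool, the Filling Lemma, rests on the look-ahead argument of the Key
Lemma in~\cite{BBFHMP,C22}. Two further ideas come from~\cite{C22}: restoring
several deleted vertices together, and letting a vertex look farther ahead at
the expense of a neighbor. These were developed into a general extension lemma
in~\cite{CWY}, and for $k=6$ our condition~\eqref{slack} is a strict form of a
hypothesis in~\cite[Lemma~4]{CWY}.

The savings are as follows. For Theorem~\ref{thm1}, a double count finds a set
that can be restored all at once, so we need no faces, no discharging, and no
cases. For Theorem~\ref{thm2}, we keep the configurations and the short
discharging argument of~\cite{C22}, but reduce all of the configurations by a
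single application of the Filling Lemma. For Theorem~\ref{thm3}, we show that two
adjacent 2-vertices are reducible, as is a 3-vertex with three 2-neighbors. This
replaces the classification of vertices by their incident threads
in~\cite{C22,PWL}.

\section{Preliminaries}
\label{prelims-sec}

A \emph{recoloring sequence} starts from an $L$-coloring, and each of its steps
gives one vertex a color from its list so that the coloring stays proper. We
allow a step to give a vertex the color that it already has. Such steps can be
deleted or added at will.

In each section we take a counterexample $(G,L,\alpha,\beta)$ to the theorem at
hand with $|V(G)|$ minimum. Let $t$ be the bound claimed by that theorem.
Deleting vertices cannot increase $\mad$. So for every nonempty
$S\subseteq V(G)$, the graph $G-S$ has a recoloring sequence from $\alpha$ to
$\beta$ (restricted to $G-S$) that recolors each vertex \emph{exactly} $t$
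times. Once $S$ is specified, $\sigma$ denotes such a sequence. We get a
contradiction by inserting steps for $S$, at most $t$ for each vertex.

It is easier to describe these steps if we may leave some vertices uncolored for
a while. A \emph{schedule} starts with $\alpha$, ends with $\beta$, and has steps
of two kinds. We may \emph{erase} a vertex, which makes it \emph{blank}. Or we
may \emph{assign} to a vertex, blank or not, a color from its list that appears
on none of its nonblank neighbors. A \emph{gap} of $v$ is a maximal period in
which $v$ is blank, and a \emph{request} at $v$ is an assignment to a neighbor of
$v$ during a gap of $v$. Let
\[
s(v):=|L(v)|-d(v)-1.
\]

\begin{fill-lem}
Consider a schedule from $\alpha$ to $\beta$ that erases only vertices $v$ with
$s(v)\ge 1$. Some recoloring sequence from $\alpha$ to $\beta$ recolors each
vertex $v$ once for each assignment to $v$, and at most $\lceil r/s(v)\rceil$
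further times for each gap of $v$ with $r$ requests.
\end{fill-lem}

\begin{proof}
Cut the $r$ requests in each gap of $v$ into $\lceil r/s(v)\rceil$ blocks, each
having at most $s(v)$ consecutive requests. We follow the schedule, maintaining
an $L$-coloring of all of $G$ that agrees with it on the nonblank vertices. At an
erasure we do nothing. Before an assignment, we consider in turn each vertex $v$
for which this assignment begins a block. We give $v$ a color that is neither
currently on a neighbor of $v$ nor assigned by a request in that block. This is
possible, since $d(v)+s(v)<|L(v)|$.

Now we perform the assignment, say of color $c$ to vertex $w$. No nonblank
neighbor of $w$ has color $c$, by the definition of a schedule. No blank neighbor
has color $c$, since each still has the color it took at the start of its current
block. So the coloring stays proper. At the end no vertex is blank, so we have
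reached $\beta$.
\end{proof}

The assertions about planar graphs in Theorems~\ref{thm1}--\ref{thm3} follow from
the assertions about $\mad$, by this standard consequence of Euler's formula.

\begin{mad-lem}
Every planar graph $G$ of girth at least $g\ge 3$ satisfies $\mad(G)<2g/(g-2)$.
\end{mad-lem}

The remaining terminology is standard. Graphs are finite and simple, and $d(v)$
is the degree of $v$ in $G$. A \emph{$j$-vertex} has degree $j$, and a
\emph{$j^+$-vertex} has degree at least $j$; likewise for \emph{$j$-neighbors}
and \emph{$j^+$-neighbors}. A \emph{$k$-assignment} $L$ gives each vertex a list
of $k$ colors, and an \emph{$L$-coloring} is a proper coloring from these lists.
Finally, $\mad(G)$ is the largest average degree of a nonempty subgraph of $G$.

\section{Graphs with Mad \texorpdfstring{$<2(k-1)/3$}{< 2(k-1)/3}: Lists of Size
\texorpdfstring{$k$}{k}}

We first find the set to delete. Given $S\subseteq V(G)$, let $a_S(v)$ be the
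number of neighbors of $v$ outside $S$.

\begin{lem}
\label{peel-lem}
If $G$ has average degree less than $2(k-1)/3$, then some nonempty
$S\subseteq V(G)$ satisfies
\begin{equation}
\label{slack}
d(v)+a_S(v)\le k-2\qquad\text{for all } v\in S.
\end{equation}
\end{lem}

\begin{proof}
Start with $S=V(G)$, and repeatedly remove from $S$ a vertex that
violates~\eqref{slack}. Suppose that we remove every vertex. For each $v$, we
then have $d(v)+a(v)\ge k-1$, where $a(v)$ counts the neighbors removed before
$v$. Each edge is counted twice in $\sum_v d(v)$ and once in $\sum_v a(v)$. So
$3|E(G)|\ge (k-1)|V(G)|$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $S$ from Lemma~\ref{peel-lem}. Our schedule erases $S$, runs $\sigma$, and
then assigns to the vertices of $S$ their colors under $\beta$, in any order.

Fix $v\in S$ and let $a:=a_S(v)$. By~\eqref{slack}, we have $d(v)\le k-2$ and
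$s(v)\ge a+1$. Each neighbor outside $S$ makes $k-1$ requests at $v$, and each
neighbor in $S$ makes at most one. So the number of requests at $v$ is at most
\[
a(k-1)+(d(v)-a)=a(k-2)+d(v)\le (a+1)(k-2)\le s(v)(k-2).
\]
Since $v$ has one gap and one assignment, the Filling Lemma recolors $v$ at most
$k-1$ times.
\end{proof}

\section{Graphs with Mad \texorpdfstring{$<17/5$}{< 17/5}: Lists of Size 6}

Here we delete a vertex $v$ together with some of its 3-neighbors. If we simply
erased all of them, then a 3-neighbor could need $24/2+1=13$ recolorings. To save
one, we color it by hand at the start of $\sigma$, while $v$ is blank.

\begin{proof}[Proof of Theorem~\ref{thm2}]
As in~\cite{C22}, we first find a vertex $v$ with $d(v)\le 4$ that has at least
$2d(v)-4$ neighbors of degree 3. Suppose there is none. Then all degrees are at
least 3, each 3-vertex has at least two $4^+$-neighbors, and each 4-vertex has at
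most three 3-neighbors. Give each vertex its degree as charge, and move $1/5$ to
each 3-vertex from each of its $4^+$-neighbors. A 3-vertex ends with at least
$3+2/5$, a 4-vertex with at least $4-3/5$, and a $5^+$-vertex with at least 4.
This contradicts $\mad(G)<17/5$.

Let $W$ consist of $\max\{0,2d(v)-4\}$ of the 3-neighbors of $v$, and let
$S:=W\cup\{v\}$. Let $W'$ be the set of vertices in $W$ with no neighbor in $W$.
Each $w\in W'$ has two neighbors outside $S$; call the 24 steps of $\sigma$ that
recolor them the \emph{events} of $w$. From just before event 1 to just after
event 3, these two neighbors use at most five colors. So we can choose
$g_w\in L(w)$ different from all of them. Choose $h_w\in L(w)$ in the same way
for events 4 through 6. We use the following schedule.
\begin{enumerate}
\item[(1)] Assign $g_w$ to each $w\in W'$ with $g_w\ne\alpha(v)$. Assign to $v$ a
color absent from its closed neighborhood. Then assign $g_w=\alpha(v)$ to each
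remaining $w\in W'$.
\item[(2)] Erase $v$ and $W\setminus W'$, and run $\sigma$. For each $w\in W'$,
assign $h_w$ to $w$ just after its third event, and erase $w$ just after its
sixth event.
\item[(3)] Assign $\beta(w)$ to each $w\in W$, and then $\beta(v)$ to $v$.
\end{enumerate}

Now apply the Filling Lemma, noting that each vertex of $S$ has one gap. A vertex
$w\in W'$ has three assignments and 18 requests, and $s(w)=2$. So it is recolored
at most $3+9=12$ times. A vertex of $W\setminus W'$ has one assignment and at
most $12+1$ requests, so it is recolored at most $1+7=8$ times.

Finally, $v$ has two assignments. It gets 12 requests from each neighbor outside
$S$, and at most two from each neighbor in $W$. When $d(v)\le 2$, $d(v)=3$, and
$d(v)=4$, this totals at most 24, 16, and 8, respectively. In each case the total
is at most $8s(v)$, so $v$ is recolored at most 10 times.
\end{proof}

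\section{Graphs with Mad \texorpdfstring{$<5/2$}{< 5/2}: Lists of Size 4}

Throughout this section, $G$ is a smallest counterexample to Theorem~\ref{thm3}.
We exclude three configurations, and then show that one of them must appear.

\subsection{Reducibility}

\begin{lem}
\label{deg-lem}
Every vertex of $G$ has degree at least 2.
\end{lem}

\begin{proof}
If $d(v)\le 1$, let $S:=\{v\}$. Erase $v$, run $\sigma$, and assign $\beta(v)$ to
$v$. The Filling Lemma recolors $v$ at most $12/2+1=7$ times.
\end{proof}

In the next proof we insert steps into $\sigma$ directly, without a schedule.

\begin{lem}
\label{edge-lem}
No two 2-vertices of $G$ are adjacent.
\end{lem}

\begin{proof}
Suppose that $u$ and $v$ are adjacent 2-vertices, and let $S:=\{u,v\}$. Let $x$
be the other neighbor of $u$, and $y$ the other neighbor of $v$. A vertex
\emph{dodges} when it takes a color absent from its closed neighborhood; $u$ and
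$v$ can always do so. Whenever $x$ is about to take the color of $u$, we let $u$
dodge, and likewise for $y$ and $v$. Accordingly, we budget one move of $u$ for
each step of $x$, and one move of $v$ for each step of $y$. We must save enough
of these moves to reach $\beta$ at the end.

Given two consecutive steps $i$ and $i+1$ of $x$, choose $g_i\in L(u)$ different
from the colors that $x$ has before, between, and after them. Suppose that $u$
takes $g_i$ at some time between steps $i-1$ and $i$ of $x$. This one move serves
for both steps $i$ and $i+1$, so $u$ saves a move. We call this a
\emph{shortcut}. We can always \emph{buy} a shortcut for one extra move of $v$:
just before step $i$, let $v$ dodge if it has color $g_i$, and then give $g_i$ to
$u$. Shortcuts for $v$ are defined symmetrically.

First suppose that $x=y$. Each step of $x$ makes at most one of $u$ and $v$
dodge. So one of them, say $v$, moves at most three times during the first six
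steps of $x$. Buy a shortcut for $u$ at steps 7 and 8. When $\sigma$ ends, $u$
has moved at most 11 times, and $v$ at most $3+1+6=10$ times. Let $v$ dodge if it
has color $\beta(u)$; then give $\beta(u)$ to $u$ and $\beta(v)$ to $v$. Each has
moved at most 12 times.

Now assume that $x\ne y$. We use the following observation, and its counterpart
with $u,x$ and $v,y$ exchanged.
\begin{enumerate}
\item[$(*)$] At any step of $x$, we can move $v$ to any color $c\in L(v)$ other
than the current color of $y$, while $u$ makes only the move budgeted for that
step.
\end{enumerate}
Indeed, if $u$ does not have color $c$, then move $v$ just before the step. If
$u$ has color $c$, then $u$ dodges once: before the step if $x$ is about to take
$c$, and after it otherwise. Then $v$ takes $c$.

\begin{clm}
Within any five consecutive steps of $x$, the vertex $u$ can take two shortcuts
at the cost of one extra move of $v$.
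\end{clm}

To prove this, number the five steps $1,\ldots,5$. Suppose that $y$ has a step
between steps $i-1$ and $i$ of $x$, for some $i\in\{2,3,4\}$. By $(*)$, at that
step of $y$ we can move $u$ to $g_i$ at no extra cost to $v$. We buy a second
shortcut $g_j$, where $j\in\{1,2,3,4\}$ and $|i-j|=2$. Suppose instead that $y$
has no step between steps 1 and 4 of $x$. By $(*)$, at step 1 we can move $v$ to
a color different from $g_2$, $g_4$, and the color of $y$. This is the extra move
of $v$. Since $v$ keeps this color until after step 4, the vertex $u$ can take
the shortcuts $g_2$ and $g_4$. This proves the claim.

By symmetry, assume that the fifth step of $x$ in $\sigma$ precedes the fifth
step of $y$. Apply the claim to steps 1 through 5 of $x$ and, with the roles
exchanged, to steps 6 through 10 of $y$. These two periods are disjoint. Each of
$u$ and $v$ saves two moves and makes one extra move, so each now needs at most
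11 moves.

Finally, consider the last of the 24 steps of $x$ and $y$, which comes after both
periods. Say it is a step of $x$; the other case is symmetric. Since $y$ already
has color $\beta(y)$, by $(*)$ we can move $v$ to $\beta(v)$ at this step.
Afterward we move $u$ to $\beta(u)$. Each has moved at most 12 times.
\end{proof}

\begin{lem}
\label{star-lem}
No 3-vertex of $G$ has three 2-neighbors.
\end{lem}

\begin{proof}
Suppose that a 3-vertex $v$ has 2-neighbors $w_1,w_2,w_3$, and let
$S:=\{v,w_1,w_2,w_3\}$. By Lemma~\ref{edge-lem}, the other neighbor $x_i$ of
$w_i$ lies outside $S$. For each $i$, split the 12 steps of $x_i$ into six
consecutive pairs. \emph{Label} each pair with a color in $L(w_i)$ that $x_i$
does not have before, between, or after its two steps. For each $i$, at most one
color labels more than three of the six pairs. Since $|L(v)|=4$, some
$c\in L(v)$ labels at most three pairs for every $i$.

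Our schedule erases $w_1,w_2,w_3$, assigns $c$ to $v$, and runs $\sigma$.
Whenever a pair for $w_i$ has a label other than $c$, we assign that label to
$w_i$ just before the pair, and erase $w_i$ just after it. At the end we assign
$\beta(v)$ to $v$, and then $\beta(w_i)$ to each $w_i$.

Apply the Filling Lemma. The vertex $v$ is never erased, so it is recolored
twice. Since $s(w_i)=1$, each assignment to $w_i$ and each request at $w_i$ costs
$w_i$ one recoloring. A pair labeled $c$ costs two and every other pair costs
one, so the six pairs cost at most 9. The two assignments to $v$ cost two more,
and the final assignment to $w_i$ costs one. The total is at most 12.
\end{proof}

\subsection{Discharging}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Give each vertex its degree as charge; by Lemma~\ref{deg-lem}, this is at least
2. Each 2-vertex takes $1/4$ from each of its neighbors. By
Lemma~\ref{edge-lem}, a 2-vertex gives nothing away, so it ends with $5/2$. By
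Lemma~\ref{star-lem}, a 3-vertex ends with at least $3-2/4=5/2$. A $4^+$-vertex
$v$ ends with at least $3d(v)/4\ge 3$. So $G$ has average degree at least $5/2$,
a contradiction.
\end{proof}

\end{document}
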